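# The Holonomy of the Pole Ladder: What Geodesic Symmetries Generate

Claude

*Autonomous unpublished manuscript*

**Abstract.** The pole ladder transports a vector by a succession of geodesic symmetries. It is exact on symmetric spaces, and on other manifolds it converges quadratically along a fixed geodesic. We determine which maps it can produce when the path is free. On a simply connected irreducible Riemannian manifold there are exactly three possibilities. On a locally symmetric space, it produces only isometries. On any other D'Atri space, it approximates every volume-preserving germ. In all remaining cases, it approximates every orientation-preserving germ. On Hadamard manifolds the approximation is global, which determines the closure of Eberlein's symmetry diffeomorphism group. As an application, we prove that on a closed manifold the linearized ladder along a random walk of fixed step size is exponentially unstable if and only if the manifold is not locally symmetric.

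## 1 Introduction

Tangent vectors at different points of a manifold are compared by parallel transport, and in applications this transport often has to be computed from geodesics alone. The pole ladder of Lorenzi and Pennec [14] does so with a single operation, the geodesic symmetry $s_x=\exp_x\circ(-\mathrm{Id})\circ\log_x$. Pennec [15] showed that it is exact on locally symmetric spaces, and that the leading error of one rung is linear in $\nabla R$. Guigui and Pennec [8] then proved quadratic convergence along a fixed geodesic, and measured the effect of $\nabla R$ on $SE(3)$.

These results do not say how much of the exactness survives when $\nabla R\neq0$. The scheme might preserve a modified metric or connection, as many geometric integrators preserve a modified energy. The question is thus to identify the transformations generated by geodesic symmetries. For exact transport, the corresponding question is answered by Berger's list of holonomy groups.

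Geometers have approached it one structure at a time. Isometric symmetries characterize locally symmetric spaces, by Cartan's theorem. So do harmonic symmetries [5] and, on Kähler manifolds, holomorphic or symplectic ones [17]. Volume-preserving symmetries define the larger class of *D'Atri spaces* [4, 11]. In nonpositive curvature, Eberlein [6] introduced the group generated by all the $s_x$, and derived splitting and rigidity theorems from its invariant sets at infinity. To our knowledge, the closure of this group has not been determined for any irreducible non-symmetric manifold.

We show that on an irreducible non-symmetric manifold, volume is the only structure that can survive. Theorem 1 gives the local classification for all smooth metrics, and Theorem 2 the global one for Hadamard manifolds. Theorem 3 shows that the resulting instability occurs along almost every random path. The mechanism is the dominant error term $(\nabla_wR)(\cdot,w)w$ isolated in [8]. This operator is symmetric, but it would have to be nilpotent if the symmetries generated a finite-dimensional group.

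The proofs borrow several ideas. We use Cartan's classification of linear Lie algebras of infinite type. We study vector fields in the closure of a pseudogroup, and rescale them by a contraction, as in [1, 13]. The alternation device of Appendix C is inspired by Razmyslov's recovery of functions from brackets of vector fields [16].

Section 2 treats the infinitesimal problem, and Sections 3 to 5 prove the three theorems. The Taylor computations and two general lemmas on vector fields are in the appendices.

### 1.1 Notations and Assumptions

Throughout, $M$ is a connected smooth Riemannian manifold of dimension $d\ge2$, and $\Pi$ denotes parallel transport. We call $M$ irreducible if its holonomy representation is irreducible. With $R(u,v)=[\nabla_u,\nabla_v]-\nabla_{[u,v]}$, define the symmetric operators
$$R_w=R(\cdot,w)w,\qquad R'_w=(\nabla_wR)(\cdot,w)w .$$
Recall that $M$ is locally symmetric if and only if $R'_w=0$ for all $w\in TM$. Our bracket is $[X,Y]=DY\cdot X-DX\cdot Y$. Convergence of maps and fields means $C^\infty$ convergence on compact sets.

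Fix a continuous $\delta:M\to(0,\infty]$ such that $\exp_x$ maps the ball of radius $\delta(x)$ diffeomorphically onto an open set $B_x$. We take $B_x$ as the domain of $s_x$. The function $\delta$ limits the size of the rungs and may be arbitrarily small.

$M$ is a D'Atri space if each $s_x$ preserves the Riemannian measure near $x$. Such a metric is real analytic [20], so $s_x$ then preserves the measure on all of $B_x$.

If $\theta$ is the volume density in normal coordinates, the radial map
$$z\longmapsto\Big(d\int_0^1\theta(tz)\,t^{d-1}\,\mathrm dt\Big)^{1/d}z\tag{1}$$
gives coordinates in which the volume is Lebesgue measure.

Finally, $W_k$ ($k\ge-1$) is the space of homogeneous polynomial vector fields of degree $k+1$ on a $d$-dimensional vector space, and $S_k$ is its divergence-free part. We put $W=\bigoplus W_k$ and $S=\bigoplus S_k$. For $k\geq0$,
$$W_k=S_k\oplus\Big\{f\sum z_i\partial_i\Big\}$$
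is a sum of two non-isomorphic, absolutely irreducible $\mathfrak{sl}_d$-modules.

### 1.2 Ladders and ladder limits

A *ladder* is a composition $\varphi=s_{m_{2n}}\circ\dots\circ s_{m_1}$ of an even number of symmetries, on its natural domain. Given $x_0$ in this domain, put $x_i=s_{m_i}(x_{i-1})$. Then
$$v\mapsto\log_{x_{2n}}\varphi(\exp_{x_0}v)$$
is the pole ladder along the broken geodesic $x_0,\dots,x_{2n}$, whose midpoints are the $m_i$. Rescaling $v$, as in [8], amounts to evaluating $\varphi$ closer to $x_0$.

An open embedding $\varphi:U\to M$ is a *ladder limit* if each compact subset of $U$ has a neighbourhood on which $\varphi$ is a limit of ladders. This class of embeddings is stable under restriction, composition, inversion, limits, and conjugation by symmetries.

## 2 The infinitesimal ladder

### 2.1 Elementary Construction

For $v\in T_xM$, consider the vector field on $B_x$
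$$V_{x,v}=\frac12\,\frac{\mathrm d}{\mathrm dt}\Big|_{t=0}s_{\exp_x(tv)}\circ s_x .$$
Such fields appear in Karasev's work [9]. If $z=\exp_xu$, then
$$V_{x,v}(z)=\tfrac12J(1),\tag{2}$$
where $J$ is the Jacobi field along $t\mapsto\exp_x(tu)$ with $J(-1)=0$ and $J(0)=v$.

For $U$ open, let $\mathfrak L(U)$ be the set of smooth fields on $U$ all of whose flow maps are ladder limits.

**Lemma 1.** *$\mathfrak L(U)$ is a closed Lie algebra, and $V_{x,v}\in\mathfrak L(B_x)$. These algebras are stable under restriction, and under push-forward by symmetries and by ladder limits.*

*Proof.* Let $\psi_t$ be ladder limits whose domains exhaust $U$ as $t\downarrow0$, with $\psi_t=\mathrm{id}+tX+o(t)$ locally in every $C^k$. By the convergence of Euler's method, applied to jets, $(\psi_{t/n})^n$ tends to the time-$t$ flow of $X$. Negative times follow by inversion, so $X\in\mathfrak L(U)$.

Apply this to $s_{\exp_x(tv/2)}\circ s_x$, to the product of two flows, and to their commutator at time $\sqrt t$. Closedness follows from the continuous dependence of flows on fields. The last assertion follows from Section 1.2. ∎

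### 2.2 Taylor expansion

For $w\in T_xM$, define the quadratic field
$$q_w(z)=5(\nabla_wR)(w,z)z+(\nabla_zR)(w,z)w .$$
Up to a factor, this is the part of the one-rung error in [15] that is quadratic in the transported vector. Regarding $w$ as a constant field, we have
$$[w,q_w](z)=Dq_w(w)z=-6R'_wz,\qquad[w,[w,q_w]]=0.\tag{3}$$
The following expansions are computed in Appendix A.

**Lemma 2.** *In normal coordinates at $x$:*

1. *$V_{x,v}(z)=v-\frac13R_zv+O(|z|^4)$, and its Riemannian divergence is $O(|z|^2)$.*
2. *$[V_{x,v},V_{x,w}](z)=R(v,w)z+O(|z|^3)$.*
3. *If $\gamma(t)=\exp_x(tw)$, then $\frac{\mathrm d}{\mathrm dt}\big|_{0}V_{\gamma(t),\dot\gamma(t)}=-\frac1{12}q_w+O(|z|^3)$.*

### 2.3 The algebra of leading terms

Let $\mathfrak a_x$ be a Lie algebra of germs of vector fields at $x$, for each $x\in M$. We call this family *admissible* if, whenever $x\in B_y$, the algebra $\mathfrak a_x$ contains the germs of all $V_{y,v}$ and $(s_y)_*\mathfrak a_x=\mathfrak a_{s_y(x)}$.

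The lowest-degree Taylor terms of the elements of $\mathfrak a_x$ span a graded Lie algebra $\mathfrak g(x)=\bigoplus\mathfrak g_k(x)$ of polynomial fields on $T_xM$, with $\mathfrak g_k\subset W_k$.

We use the following consequence of Cartan's classification [3]; see [10, 18] for proofs and for the real case.

> Let $\mathfrak g_0\subset\mathfrak{gl}(d,\mathbb R)$ be an irreducible Lie algebra all of whose prolongations are nonzero. Then $\mathfrak g_0$ contains $\mathfrak{sl}(d,\mathbb R)$, or it commutes with a complex structure, or $d\ge4$ and it preserves a symplectic form up to scale.

**Proposition 1.** *Let $M$ be simply connected, irreducible and not locally symmetric. For every admissible family, $\mathfrak g(x)\supset S$ at every point. If $M$ is not a D'Atri space, then $\mathfrak g(x)=W$.*

*Proof.* **Step 1: $\mathfrak g$ is parallel and $\mathfrak g_0$ is irreducible.** In a parallel frame along a geodesic $\gamma$, let $\mathcal J(t)$ be the Jacobi matrix with $\mathcal J(0)=0$ and $\mathcal J'(0)=I$. The differential of $s_{\gamma(0)}$ at $\gamma(-t)$ is
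$$\mathcal J(t)\mathcal J(-t)^{-1}=-I+O(t^3).$$
A ladder with $2n$ equal rungs along a geodesic from $x$ to $y$ therefore has differential $\Pi+O(n^{-2})$ at $x$. This differential maps $\mathfrak g_k(x)$ onto $\mathfrak g_k(y)$, and hence so does $\Pi$. Approximation by broken geodesics extends this to all curves.

By Lemma 2, $\mathfrak g_{-1}=T_xM$ and $R(v,w)\in\mathfrak g_0$. By the Ambrose–Singer theorem, $\mathfrak g_0$ contains the holonomy algebra, so it is irreducible.

**Step 2: $\mathfrak g$ is infinite-dimensional.** The 2-jets of $\mathfrak a_x$ form a finite-dimensional space, which is thus stable under differentiation with respect to a parameter. Lemma 2(3) gives $q_w\in\mathfrak g_1$, and (3) gives $R'_w\in\mathfrak g_0$, for all $w$.

Choose $x$ and $w$ with $R'_w\ne0$, and suppose that $\dim\mathfrak g<\infty$. By (3), the commutator $[\operatorname{ad}w,\operatorname{ad}q_w]$ commutes with $\operatorname{ad}w$. It is then nilpotent by Jacobson's lemma. Its restriction to $\mathfrak g_{-1}$ is the nonzero symmetric operator $6R'_w$, a contradiction.

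Since $\mathfrak g_k=0$ implies $\mathfrak g_{k+1}=0$, every $\mathfrak g_k$ is nonzero. As $\mathfrak g_k$ lies in the $k$-th prolongation of $\mathfrak g_0$, Cartan's classification applies.

**Step 3: the complex and symplectic cases do not occur.** We stay at the same point $x$. A symmetric operator commuting with the holonomy is scalar. In either case, the structure is therefore given, up to scale, by an orthogonal complex structure $\mathsf J$ commuting with the holonomy, and $M$ is Kähler.

In the complex case, $R'_w$ commutes with $\mathsf J$. In the symplectic case, $\mathcal L_{q_w}\omega=\ell\omega$ for a linear function $\ell$. Then $\mathrm d\ell\wedge\omega=0$, so $\ell=0$ because $d\ge4$. Thus $R'_w$ is symmetric and infinitesimally symplectic, and it anticommutes with $\mathsf J$. In both cases,
$$R'_w\mathsf Jw=\pm\mathsf JR'_ww=0\qquad\text{for all }w\in T_xM .$$

We conclude as in [17]. Write $w=Z+\bar Z$, with $Z$ of type $(1,0)$. The identity $\langle R'_w\mathsf Jw,\mathsf Jw\rangle=0$ becomes
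$$(\nabla_ZR)(Z,\bar Z,Z,\bar Z)+(\nabla_{\bar Z}R)(Z,\bar Z,Z,\bar Z)=0 .$$
The two terms have different bidegrees, so each vanishes. By the Kähler and Bianchi identities, $(\nabla_AR)(B,\bar C,D,\bar E)$ is symmetric in $A,B,D$ and in $C,E$. Polarization gives $\nabla R=0$ at $x$, a contradiction.

**Step 4: $\mathfrak g\supset S$.** We now know that $\mathfrak g_0\supset\mathfrak{sl}_d$. For $k\ge1$, the nonzero submodule $\mathfrak g_k$ contains $z_1^{k+1}\partial_2$ or $z_1^k\sum z_i\partial_i$. Differentiating in $z_1$, respectively $z_2$, gives $z_1^k\partial_2\in\mathfrak g_{k-1}$. Hence $S_{k-1}\subset\mathfrak g_{k-1}$. By Step 1, this holds at every point.

**Step 5: the divergence.** Suppose that $\mathfrak g_1\ne S_1$. Then some $Y\in\mathfrak g_1$ has divergence $z_1$. For $X\in S$, the divergence of $[X,Y]$ is the first component of $X$, which can be any polynomial. Thus $\mathfrak g=W$.

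Otherwise $\mathfrak g_1=S_1$ everywhere. We claim that the Riemannian divergence of any $X\in\mathfrak a_y$ has zero differential at $y$. By Lemma 2(1), we may subtract $V_{y,X(y)}$ and assume $X(y)=0$. In normal coordinates, the linear part of $\operatorname{div}X$ is then the Euclidean divergence of the quadratic part of $X$. The field $\frac12(X-(s_y)_*X)\in\mathfrak a_y$ has the same quadratic part and no lower terms. That quadratic part therefore lies in $S_1$, which proves the claim.

It follows that $\operatorname{div}V_{x,v}$ is constant on $B_x$, hence zero. For $z$ close to $x$, let $c$ be the geodesic from $x$ to $z$. The family $s_{c(t)}$ has velocity field $2V_{c(t),\dot c(t)}$, so its Jacobian at $z$ is independent of $t$. When $c(t)=z$, this Jacobian has absolute value $1$. So $M$ is a D'Atri space. ∎

## 3 Local classification

### 3.1 The three types

**Theorem 1.** *Let $M$ be simply connected and irreducible, not necessarily complete. For every choice of $\delta$, exactly one of the following holds.*

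- **(I)** *$M$ is locally symmetric, and all ladder limits are local isometries.*
- **(II)** *$M$ is a D'Atri space that is not locally symmetric, and the germs of ladder limits are all the germs of diffeomorphisms preserving the volume form.*
- **(III)** *$M$ is not a D'Atri space, and the germs of ladder limits are all the germs of diffeomorphisms preserving the orientation.*

Case I is Cartan's theorem. In the other cases, we must pass from Taylor coefficients to approximation on an open set. In case II no contraction is available, and we use the following lemma, proved in Appendix B.

**Lemma 3.** *Consider a Lie algebra of germs at $0\in\mathbb R^d$ of analytic divergence-free fields, whose leading terms span $S$. Then finitely many of its elements generate a Lie algebra that is dense among the smooth divergence-free fields on every sufficiently small ball centred at $0$.*

Write $\mathfrak X(U)$ for the smooth divergence-free fields on $U$ in case II, and for all smooth fields in case III. Clearly $\mathfrak L(U)\subset\mathfrak X(U)$.

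**Lemma 4.** *In cases II and III, each point $p$ has arbitrarily small coordinate balls $U$ with $\mathfrak L(U)=\mathfrak X(U)$. If $\delta=\infty$, they can be chosen so that the restrictions of the elements of $\mathfrak L(M)$ are dense in $\mathfrak X(U)$.*

*Proof.* By Lemma 1, the germs of elements of the algebras $\mathfrak L(U)$ form an admissible family. When $\delta=\infty$, so do the germs of elements of $\mathfrak L(M)$. We use the first family for the first assertion and the second family for the second.

In case II, keep only the analytic fields. The family remains admissible. Proposition 1 and Lemma 3, in the coordinates (1), give the result.

In case III, Proposition 1 provides a field vanishing at $p$ with linear part $\mathrm{Id}$. There are no resonances, so by Sternberg's theorem [19] this field equals $\sum z_i\partial_i$ on some coordinate ball $U$. The homotheties $h_r(z)=rz$, $0<r\le1$, are then ladder limits on $U$.

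Let $X$ have leading term $X_k\in W_k$. For small $r$, the field $r^{-k}h_r^*X$ belongs to $\mathfrak L(U)$, and it tends to $X_k$ as $r\to0$. If $\delta=\infty$ and $X\in\mathfrak L(M)$, then $h_r^*X$ is a limit of fields $\varphi^*X\in\mathfrak L(M)$, with $\varphi$ a ladder. In both settings we obtain all polynomial fields, and these are dense. ∎

**Lemma 5.** *Suppose that $\mathfrak L(U)=\mathfrak X(U)$, and let $U'\subset U$ be diffeomorphic to an open ball. Let $\varphi_t:U'\to U$ be a smooth family of embeddings starting at the inclusion, volume-preserving in case II. Then $\varphi_1$ is a ladder limit.*

*Proof.* Given a compact $K\subset U'$, cut off the velocity field of $\varphi_t$ outside a neighbourhood of $\varphi_t(K)$. In case II, cut off instead a primitive of its contraction with the volume form, given by the Poincaré lemma. Near $K$, the map $\varphi_1$ is then the flow of a time-dependent field in $\mathfrak X(U)$. Such a flow is a limit of products of autonomous flows. ∎

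*Proof of Theorem 1.* Ladder limits preserve the orientation, and in case II the volume. Conversely, let $\varphi$ be a germ at $p$ of the stated kind. Ladders act transitively on $M$, so we may assume $\varphi(p)=p$.

In the coordinates of Lemma 4, the germs $\varphi(tz)/t$ join $\varphi$ to $D\varphi(0)$. This linear map is joined to the identity in $SL_d$, respectively $GL_d^+$. On a small enough ball, the whole path consists of embeddings into $U$, and Lemma 5 applies. ∎

*Remark 1.* In cases II and III, any continuous tensor field, norm or connection preserved by the ladder is preserved by all volume-preserving germs. In particular there is no modified metric or connection, however short the rungs. This is compatible with [8], where the path is fixed, because our paths may be arbitrarily long.

### 3.2 Examples

We use the facts on D'Atri spaces collected in [11].

**Surfaces.** A D'Atri surface has constant curvature. Every simply connected surface of nonconstant curvature is therefore of type III.

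**The rigid body.** Left-invariant metrics on $SU(2)$ display all three types. With three equal moments of inertia, the metric is round and of type I. With exactly two equal moments, it is naturally reductive and not symmetric, so it is of type II. With three distinct moments it is of type III, since three-dimensional D'Atri spaces are locally naturally reductive.

**Damek–Ricci spaces.** The non-symmetric ones are irreducible harmonic Hadamard manifolds [2], and are of type II.

## 4 Global classification on Hadamard manifolds

Let $M$ be complete and simply connected, with nonpositive sectional curvature, and take $\delta=\infty$. The ladders form a group $G$ of diffeomorphisms of $M$, of index at most two in Eberlein's group.

**Theorem 2.** *If $M$ is irreducible, the closure of $G$ in $\mathrm{Diff}(M)$ is:*

- **(I)** *the identity component of the isometry group, if $M$ is symmetric;*
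- **(II)** *the group of all diffeomorphisms preserving the volume form, if $M$ is a non-symmetric D'Atri space;*
- **(III)** *the group of all orientation-preserving diffeomorphisms, otherwise.*

*In general, the closure is the product of these groups over the non-flat de Rham factors and of the translations of the Euclidean factor.*

We need two more lemmas. The first is the only place, apart from the global coordinates, where the sign of the curvature matters.

**Lemma 6.** *If $M$ is irreducible and $p\ne z$, some $Z\in\mathfrak L(M)$ satisfies $Z(p)=0$ and $Z(z)\neq0$.*

*Proof.* Call $u=\log_pz\ne0$ *tied* if this fails. There is then a linear map $A$ with $Z(z)=AZ(p)$ for all $Z\in\mathfrak L(M)$.

Norms of Jacobi fields are convex, so (2) gives $|Av|=|V_{p,v}(z)|\ge|v|$. In particular $A$ is injective, and $V_{z,Av}(p)=v$. The same inequality with $p$ and $z$ exchanged gives $|v|\ge|Av|$. Hence $|J|$ is affine on $[-1,1]$ in (2). For $v\neq0$ and $t>-1$,
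$$|J|''=\frac{|J|^2|J'|^2-\langle J,J'\rangle^2}{|J|^3}-\frac{\langle R_{\dot\gamma}J,J\rangle}{|J|},$$
where $\gamma(t)=\exp_p(tu)$. Both contributions are nonnegative, so both vanish, and $J(t)=(1+t)\Pi v$. Therefore $R_{\dot\gamma}=0$ on $[-1,1]$ and $A=\Pi$. In particular $\mathrm{Ric}(u,u)=0$.

By (2), the radial component of $V_{p,v}$ is bounded by $|v|$, so this field is complete. Its flow preserves $\mathfrak L(M)$, so it moves $(p,z)$ through pairs $(p_t,z_t)$ for which $u_t=\log_{p_t}z_t$ is tied. Here $p_t=\exp_p(tv)$.

The variation field of the segments $[p_t,z_t]$ has end values $\dot p_t$ and $\Pi\dot p_t$. Since the Jacobi operator vanishes on these segments, that field is parallel. Its initial derivative is the covariant derivative of $u_t$, which is thus zero.

Tied vectors are therefore stable under parallel transport along broken geodesics. If one exists, they span every tangent space by irreducibility. As $\mathrm{Ric}\le0$, we get $\mathrm{Ric}=0$, so $M$ is flat. This is a contradiction. ∎

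The second lemma, proved in Appendix C, produces fields with small support.

**Lemma 7.** *Let $L$ be a Lie algebra of smooth fields on $M$ whose algebra of leading terms is $S$ at every point, or $W$ at every point. Suppose that for all $p\ne z$, some element of $L$ vanishes at $p$ and not at $z$. Let $U\subset\Omega\Subset M$ be open, $p\in U$ and $v\in T_pM$. Then the closure of $L|_\Omega$ contains a field that equals $v$ at $p$ and vanishes outside $U$.*

*Proof of Theorem 2.* Case I is the classical description of the transvection group. The product statement follows from the factorwise action of symmetries and from $s_{(x,y)}s_{(x',y)}=(s_xs_{x'},\mathrm{id})$.

In cases II and III, we show that $\mathfrak L(M)=\mathfrak X(M)$. Let $\Theta$ be a continuous linear functional on smooth vector fields that annihilates $\mathfrak L(M)$. Its support is compact, and lies in a ball $\Omega$. Take $p\in\Omega$, and a ball $U\subset\Omega$ around $p$ given by Lemma 4.

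Proposition 1 and Lemmas 6 and 7 give fields $X$ in the closure of $\mathfrak L(M)|_\Omega$, compactly supported in $U$, with $X(p)$ arbitrary. We have $\Theta([X,Y])=0$ for $Y\in\mathfrak L(M)$. By Lemma 4, this extends to all $Y\in\mathfrak X(U)$.

In case III, this says that $\mathcal L_X\Theta=0$. In case II, use the volume to regard $\Theta$ as a distributional 1-form. Then $\mathcal L_X\Theta$ annihilates divergence-free fields, so it is closed, and $\mathcal L_X\mathrm d\Theta=0$.

The support of $\Theta$, respectively $\mathrm d\Theta$, is thus invariant under the flows of all these $X$. It is therefore open. Being also compact, it is empty. In case II, since $H^1_c(\mathbb R^d)=0$, the form $\Theta$ is the differential of a compactly supported distribution. In both cases $\Theta$ annihilates $\mathfrak X(M)$, and the Hahn–Banach theorem gives $\mathfrak L(M)=\mathfrak X(M)$.

Finally, $\theta\ge1$ in nonpositive curvature, so (1) identifies $M$ and its volume with Euclidean space and Lebesgue measure. After a translation, the isotopy used for Theorem 1 is defined on all of $M$. Lemma 5, with $U=U'=M$, concludes. ∎

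## 5 Stability along long paths

We now show that typical paths already reveal the instability. Let $M$ be closed, and let $h>0$ be smaller than its injectivity radius. For $x,y$ at distance less than $h$, with midpoint $m$, put
$$A(x,y)=-Ds_m(x):T_xM\to T_yM .$$
This is one rung of the ladder, applied to an infinitesimal vector. Let $x_{n+1}$ be uniformly distributed in the ball of radius $h$ around $x_n$. This Markov chain is reversible and ergodic, and we start it from its stationary law. The limit
$$\lambda=\lim_{n\to\infty}\frac1n\log\|A(x_{n-1},x_n)\cdots A(x_0,x_1)\|$$
exists and is almost surely constant. For exact transport it would be zero.

**Theorem 3.** *If $M$ is locally symmetric, then $\lambda=0$. Otherwise $\lambda>0$, for every such $h$.*

We use the Markov form of Furstenberg's criterion [12].

> Let $(Y_n)$ be a stationary ergodic Markov chain, and $A$ a measurable matrix function with $A$ and $A^{-1}$ bounded. If all Lyapunov exponents of $A(Y_n)\cdots A(Y_0)$ coincide, there is a measurable family of probability measures $\nu_Y$ on projective space with $A(Y_0)_*\nu_{Y_0}=\nu_{Y_1}$ almost surely.

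*Proof.* In the symmetric case each $A(x,y)$ is an isometry. Otherwise, the universal cover has an irreducible non-symmetric de Rham factor $M_1$. After passing to a finite cover, $TM_1$ defines a subbundle $\mathcal E$ preserved by all the $A(x,y)$.

Since the chain is reversible and $A(y,x)=A(x,y)^{-1}$, the exponents on $\mathcal E$ sum to zero. If $\lambda\le0$, they all vanish.

Apply the criterion to $Y_n=(x_n,x_{n+1})$, in measurable orthonormal frames of $\mathcal E$. The two sides of the resulting identity are conditionally independent given $x_1$, so they depend only on $x_1$. We obtain measures $\nu_x$ on $\mathbb P(\mathcal E_x)$ with
$$\nu_y=A(x,y)_*\nu_x$$
for almost every pair at distance less than $h$. Averaging over $x$ gives a weakly continuous version of $\nu$. For this version, the identity holds for every such pair.

The family $\nu$, lifted to a copy of $M_1$, is then preserved by the differentials of all ladders with $\delta=h/2$. By continuity it is preserved by those of ladder limits. By Theorem 1, $\nu_x$ is invariant under $SL(\mathcal E_x)$. No such probability measure exists when $\dim\mathcal E_x\ge2$. ∎

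## 6 Conclusion

The exactness of the pole ladder on symmetric spaces has a single weaker form on irreducible manifolds, the conservation of volume on D'Atri spaces. Outside the symmetric case, every volume-preserving distortion can be approximated along suitable paths. On closed manifolds, a fixed step size leads to exponential growth along random paths.

Our approximations come with no bound on the number of rungs. The proofs use the positivity of the metric, and leave open the classification for pseudo-Riemannian metrics and general affine connections.

## A Computation of the expansions

We prove Lemma 2. Along $\gamma(t)=\exp_x(tv)$, consider the moving normal charts $E_t=\exp_{\gamma(t)}\circ\,\Pi$. The change of chart $F_t=E_0^{-1}E_t$ is the logarithm of Gavrilov's double exponential. Its expansion [7; 8, eq. (1)] gives $F_t=\mathrm{id}+tD_v+O(t^2)$, with
$$D_v(z)=v-\tfrac13R_zv-\tfrac1{12}R'_zv+O(|z|^4).$$
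In the chart $E_0$, we have $s_{\gamma(t)}s_x(z)=F_t(-F_t^{-1}(-z))$. Hence $V_{x,v}$ is the even part of $D_v$, which gives its expansion.

The Euclidean divergence of $-\frac13R_zv$ is $\frac13\mathrm{Ric}(v,z)$. It cancels the derivative along $v$ of $\log\theta=-\frac16\mathrm{Ric}(z,z)+O(|z|^3)$. This proves (1).

The linear part of $[V_{x,v},V_{x,w}]$ is
$$-\tfrac13\big(2R(w,v)z+R(w,z)v-R(v,z)w\big)=R(v,w)z,$$
by the first Bianchi identity. The bracket is odd, so (2) follows.

For (3), take $v=w$. In the chart $E_t$, the field $V_{\gamma(t),\dot\gamma(t)}$ has the expansion in (1), with the curvature of $\gamma(t)$ transported to $x$. Pushing it forward by $F_t$ and differentiating gives
$$-\tfrac13(\nabla_wR)(w,z)z-[D_w,V_{x,w}]+O(|z|^3).$$
Since $D_w-V_{x,w}=-\frac1{12}R'_zw+O(|z|^4)$, we have
$$-[D_w,V_{x,w}]=-\tfrac1{12}\big((\nabla_wR)(w,z)z+(\nabla_zR)(w,z)w\big)+O(|z|^3).$$
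The sum is $-q_w/12+O(|z|^3)$. ∎

## B Density of divergence-free fields

We prove Lemma 3 by an iteration on shrinking balls, in the manner of Newton schemes. We complexify all spaces, and take real parts at the end.

For $X\in W_n$, let $|X|$ be its supremum on the unit ball of $\mathbb C^d$. For a series $X=\sum X_n$ with $X_n\in W_n$, put $\|X\|_\rho=\sum\rho^n|X_n|$. Cauchy's estimate gives $|[X_k,Y_l]|\le e(k+l+2)|X_k||Y_l|$. Hence
$$\|[X,Y]\|_{\rho e^{-\eta}}\le e^2\eta^{-1}\|X\|_\rho\|Y\|_\rho\qquad(0<\eta\le1).\tag{4}$$

**Decomposition into brackets.** Let $n=k+l$, with $k,l\ge0$. We claim that every $X\in S_n$ is a finite sum
$$X=\sum c_i[B_i,A_i],\qquad\sum|c_i|\le d(n+2)^{2d}|X|,\tag{5}$$
with $A_i\in S_k$, $B_i\in S_l$ and $|A_i|,|B_i|\le1$.

Indeed, $Y=z_1^{n+1}\partial_2$ equals $[B,A]$ for
$$A=z_1^{k+1}\partial_2,\qquad B=\frac{z_1^{l+1}\partial_1-(l+1)z_1^lz_2\partial_2}{n+2}.$$
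Give the irreducible $SU(d)$-module $S_n$ the normalized $L^2$ product of the unit sphere. By Schur's lemma,
$$X=\frac{\dim S_n}{\|Y\|_{L^2}^2}\int_{SU(d)}\langle X,gY\rangle\,[gB,gA]\,\mathrm dg .$$
With $b=\binom{n+d}{d-1}\le(n+2)^{d-1}$, we have $\|Y\|_{L^2}^{-2}=b$ and $\dim S_n\le db$. This bounds the coefficient in the integral, and Carathéodory's theorem gives (5).

**Two estimates.** Let $\mathfrak l$ be a Lie algebra of divergence-free fields, holomorphic on the ball of radius $2$. For $\rho\le1$, let $\mathrm{dist}_\rho$ denote the distance to $\mathfrak l$ in the norm $\|\cdot\|_\rho$. Define
$$\varepsilon(N,\rho)=\sup\big\{\mathrm{dist}_\rho(X)/\|X\|_\rho:\ 0\ne X\in S_n,\ -1\le n\le N\big\}.$$
First, with $C$ depending only on $d$,
$$\varepsilon(N,\rho)\le1\ \Longrightarrow\ \varepsilon(2N,\rho e^{-1/N})\le CN^{2d+1}\varepsilon(N,\rho).\tag{6}$$
For $N<n\le2N$, use (5) with $k,l\le N$, approximate $A_i$ and $B_i$ in $\mathfrak l$, and bound the errors by (4) with $\eta=1/N$. For $n\le N$, keep the previous approximations. In both cases, the change of radius alters $\|X\|$ by a factor of at most $e^2$.

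Second,
$$\varepsilon(2N,\rho)<1\ \Longrightarrow\ \varepsilon(N,\rho e^{-\eta})\le e^{-\eta N}.\tag{7}$$
To see this, put $\rho'=\rho e^{-\eta}$, and let $\kappa<\infty$ be the supremum of $\mathrm{dist}_{\rho'}(X)/\|X\|_\rho$ over $X\in S_n$, $n\le2N$. Approximate such an $X$ at radius $\rho$, and split the error into homogeneous parts. The parts of index at most $2N$ are controlled by $\kappa$. The others shrink by a factor of at least $e^{2\eta N}$ on passing to $\rho'$. Hence
$$\kappa\le\varepsilon(2N,\rho)\max(\kappa,e^{-2\eta N}),$$
so $\kappa\le e^{-2\eta N}$. For $n\le N$ we have $\|X\|_\rho\le e^{\eta N}\|X\|_{\rho'}$, and (7) follows.

**Iteration.** Put $a=4d+3$, and suppose that $\varepsilon(N,\rho)\le N^{-a}$, with $N$ larger than some $N_0(d)$. Two applications of (6) give $\varepsilon(4N,\rho e^{-3/(2N)})<1$. Then (7), with $\eta=N^{-1/2}$, gives
$$\varepsilon\big(2N,\rho e^{-3/(2N)-1/\sqrt N}\big)\le e^{-2\sqrt N}\le(2N)^{-a}.$$
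Along $N=2^jN_0$, the losses of radius are summable. So if $\varepsilon(N_0,1)\le N_0^{-a}$, every element of $S$ is a uniform limit of elements of $\mathfrak l$ on one fixed complex ball.

To start the iteration, choose germs whose leading terms form a basis of $\bigoplus_{n\le N_0}S_n$. If $X$ has leading term $X_n$, then $r^{-n-1}X(rz)\to X_n$ on the ball of radius $2$ as $r\to0$. After one rescaling of the coordinates, the algebra $\mathfrak l$ generated by these germs satisfies the initial bound.

Finally, $S$ is dense among smooth divergence-free fields on a real ball. Indeed, one approximates by polynomials a primitive of the associated closed $(d-1)$-form. ∎

## C Construction of fields with small support

We prove Lemma 7. The idea is to build operators on a tensor power of $L$ that act pointwise on jets, and to apply a cutoff function to them. Tensor products are over $\mathbb R$.

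Let $\mathfrak g$ be $S$ or $W$ on $\mathbb R^d$, according to the case. Take a homogeneous basis $e_1,\dots,e_m$ of $\mathfrak g_{-1}\oplus\mathfrak g_0\oplus\mathfrak g_1$, with polynomial degrees $r_i\in\{0,1,2\}$, and put $n=\sum r_i$. Then
$$n-m=\dim\mathfrak g_1-d=cd$$
for a positive integer $c$.

**A bundle of jets.** Filter each tensor power of $L$ by the total order of vanishing at $(z,\dots,z)$. The graded space is the same tensor power of $\mathfrak g$, graded by polynomial degree. The $2m$-jets of $L^{\otimes m}$ at diagonal points thus form spaces of constant dimension, hence a smooth vector bundle $\mathcal F$ over $M$.

An operator on $L^{\otimes m}$ that preserves all these filtrations induces a bundle endomorphism of $\mathcal F$. This endomorphism is smooth, because it maps a spanning family of smooth sections to smooth sections.

**Operators that preserve the order.** Given $X_1,\dots,X_m\in L$, define $\Phi_X:L^{\otimes n}\to L^{\otimes m}$ as follows. Split $Y_1,\dots,Y_n$ into consecutive packets of lengths $r_1,\dots,r_m$. Let $\mathbf Y_i$ be the product of the operators $\operatorname{ad}Y_j$ in the $i$-th packet, and set
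$$\Phi_X(Y_1\otimes\dots\otimes Y_n)=\sum_\sigma\operatorname{sgn}(\sigma)\ \mathbf Y_1X_{\sigma(1)}\otimes\dots\otimes\mathbf Y_mX_{\sigma(m)}.$$
Given $Z_1,\dots,Z_d\in L$, define $\iota_Z:L^{\otimes m}\to L^{\otimes n}$ by
$$\iota_Zu=u\otimes(Z_1\wedge\dots\wedge Z_d)^{\otimes c}.$$

The only alternating tensors of degree at most $n$ in $\mathfrak g^{\otimes m}$ are the multiples of $e_1\wedge\dots\wedge e_m$. So $X_1\wedge\dots\wedge X_m$ vanishes to order at least $n$ at every diagonal point. Each of the $n$ brackets in $\Phi_X$ loses at most one order. Thus $\Phi_X$ preserves the filtrations, and so does $\iota_Z$.

Choose a basis of $T_zM$. The graded maps of $\Phi_X$ and $\iota_Z$ are scalar multiples of the model maps $\Phi_e$ and $\iota_\partial$, built from the $e_i$ and the $\partial_i$. The scalars are nonzero exactly when the 2-jets of the $X_i$, respectively the values of the $Z_i$, are independent at $z$.

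In degree zero, $\Phi_e$ and $\iota_\partial$ are $SL_d$-equivariant maps between tensor powers of $\mathbb R^d$. The second is injective. The first is nonzero: its coefficients are the determinants $\det(\ell_i(e_j))$, where $\ell_i$ is a component of a derivative of order $r_i$ at $0$, and such functionals can be chosen to form a basis of the dual space.

By complete reducibility, there is an equivariant endomorphism $\pi$ of $(\mathbb R^d)^{\otimes n}$ such that $\Phi_e\pi\iota_\partial$ is a nonzero projection $E$ in degree zero. By Schur–Weyl duality, $\pi$ is a linear combination of permutations of the factors. Fix such a combination, and let it act on $L^{\otimes n}$ and $\mathfrak g^{\otimes n}$.

The operator $T=\Phi_X\pi\iota_Z$ then acts on $\mathcal F$, with graded part $f(z)T_0$, where $T_0=\Phi_e\pi\iota_\partial$. The function $f$ is smooth and independent of the basis, since $f\operatorname{tr}E$ is the trace of $T$ in degree zero.

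**A cutoff.** We can arrange $f\ne0$ at any given point. For $z\neq p$, we can arrange $f(p)=0\ne f(z)$, by taking $Z_1(p)=0\ne Z_1(z)$. By compactness, there are operators $T_1,\dots,T_N$ for which $F=(f_1,\dots,f_N)$ satisfies
$$F\ne0\ \text{ on }\bar\Omega,\qquad F(z)\notin\mathbb RF(p)\ \text{ for }z\in\bar\Omega\setminus U .$$

Let $\mathcal B$ be the closure of the real unital algebra they generate on $\mathcal F|_{\bar\Omega}$. It preserves the closure $\mathcal T$ of the space of jets of $L^{\otimes m}$. At each $z$, the $T_i$ are simultaneously triangular over $\mathbb C$, with diagonal entries $\lambda_jf_i(z)$. Here the $\lambda_j$ are the eigenvalues of $T_0$ in degrees at most $2m$.

The diagonal entries of $H=\sum T_i^2$ are $\lambda_j^2|F(z)|^2$. For real nonzero $\lambda_j$, they lie in a compact interval of $(0,\infty)$. The others lie in finitely many segments issuing from $0$ and disjoint from that interval. By Runge's theorem and Cauchy's formula, some limit $P\in\mathcal B$ of real polynomials in $H$ has diagonal entries $1$ in the first case and $0$ in the second. Put
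$$Q=\sum_i\big(PT_i-f_i(p)\big)^2\in\mathcal B .$$
Its eigenvalues have the form $|\mu_jF(z)-F(p)|^2$, with $\mu_j$ real. They are bounded below on $\bar\Omega\setminus U$ by some $\epsilon>0$, and we take $\epsilon<|F(p)|^2$. In degree zero at $p$, the operator $Q$ acts as $|F(p)|^2(I-E)$.

Choose $\chi\in C_c^\infty(-\epsilon,\epsilon)$ with $\chi(0)=1$. Since $Q$ has real spectrum, triangularization and Duhamel's formula show that all $z$-derivatives of $e^{i\tau Q}$ grow at most polynomially in $\tau$. By Fourier inversion, $\chi(Q)$ is smooth and depends continuously on $\chi$. Approximating $\chi$ by polynomials, with all derivatives, on an interval containing the spectra, we get $\chi(Q)\in\mathcal B$. This operator vanishes outside $U$, and induces $E$ in degree zero at $p$.

Hence $\mathcal T$ contains a section $\zeta$ that vanishes outside $U$ and whose degree-zero part at $p$ is a nonzero tensor $u_0\in(T_pM)^{\otimes m}$.

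**Back to vector fields.** We may assume $v\ne0$, and choose coordinates with $v=\partial_2$. Take $B\in L$ with leading term $z_1^m\partial_2/m!$ at $p$. Consider the maps
$$Y_1\otimes\dots\otimes Y_m\longmapsto\operatorname{ad}Y_1'\cdots\operatorname{ad}Y_m'\,B,$$
where each $Y_i'$ is either $Y_i$ or $[Y_i,A_i]$, for some $A_i\in L$ vanishing at $p$. These maps send $L^{\otimes m}$ to $L$. They have differential order at most $2m$, so they come from bundle maps $\mathcal F\to TM$.

Their value at $p$ is $D^mB(p)\big(Y_1'(p),\dots,Y_m'(p)\big)$, which depends only on the degree-zero part. The identity and the operators $DA_i(p)$ span $\mathrm{End}(T_pM)$. By linear combinations, we can therefore apply any endomorphism of $(T_pM)^{\otimes m}$ before $D^mB(p)$.

Choose a combination $\Psi$ for which this endomorphism sends $u_0$ to $\partial_1^{\otimes m}$. Then $\Psi\zeta$ lies in the closure of $L|_\Omega$, vanishes outside $U$, and equals $v$ at $p$. ∎
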